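\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tb}{{\tt tb}}
\newcommand{\lk}{{\tt lk}}
\newcommand{\rot}{{\tt rot}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\begin{document}

\title[Legendrian cable links in arbitrary contact structures]
{Legendrian cable links in arbitrary contact structures on the $3$--sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Legendrian links made up of an unknot and a cable that links it at least twice are classified up to contactomorphism in every contact structure on~$S^3$. For given Thurston-Bennequin invariants and rotation numbers, at most three such links have a tight, minimally twisting complement, and this bound is sharp. In tight lens spaces the classical invariants suffice, as they do for torus knots in tight solid tori.
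\end{abstract}

\maketitle

\section{Introduction}
A cable link is an unknot together with one of its cables. Ding and Geiges~\cite{DG1}, with a detail supplied in~\cite{DG2}, proved that a Legendrian cable link in the standard tight contact structure $\xi_0$ on $S^3$ is determined by its oriented link type and the classical invariants $\tb$ and $\rot$ of its components. Later work in $\xi_0$ has dealt with torus links and parallel cables~\cite{DET,CEMR}.

In an overtwisted contact structure the interesting links are the exceptional ones, whose complement is tight. Exceptional unknots were classified by Eliashberg and Fraser~\cite{EF}. Hopf links, which are the cable links of linking number~$\pm1$, were classified by Geiges and Onaran~\cite{GO1}; for the connected sum of two Hopf links see~\cite{LO}. Exceptional torus knots were studied in~\cite{GO2,Ma} and classified by Etnyre, Min and Mukherjee~\cite{EMM}.

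Here we remove the hypothesis on the contact structure from the theorem of Ding and Geiges, for all cable links of linking number at least two and with no restriction on Giroux torsion. As in \cite{GO1,EMM}, the classification is up to contactomorphism. We do not settle the finer question of Legendrian isotopy in overtwisted structures.

The closest earlier work is~\cite{EMM}. From there we take the description of Legendrian divides by pairs of decorated Farey paths. The relations among their stabilisations, and the sign condition for adding torsion, also have their prototypes in that paper. Our main new tool is to record a convex torus as a segment in a planar lattice. Tightness then becomes the condition that the segment crosses a line, and the cable confines the segment to a strip. We take for granted convex surface theory as presented in \cite{EH} and~\cite{H1}.

\section{Cable links in $S^3$}
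\label{section:links}
Let $\LL=L_1\sqcup L_2$ be a Legendrian cable link in $(S^3,\xi)$, with $L_1$ the unknot. Let $N_i$ be a standard neighbourhood of~$L_i$, and set
\[ W=S^3\setminus{\rm Int}(N_1),\qquad M=W\setminus{\rm Int}(N_2).\]
Let $\mu$ be the meridian of the solid torus~$W$, oriented like~$L_1$, and $\lambda$ the longitude of $W$ that is a positive meridian of~$L_1$. We write $(a,b)$ for $a\lambda+b\mu$. The cable $L_2$ has class
\[ f=(p,q),\qquad p=\lk(L_1,L_2)\geq2.\]
(In \cite{DG1} the letters $p$ and $q$ are interchanged.) Its twisting relative to the cabling torus is $t=\tb(L_2)-pq$. The dividing curves of $\partial W$ have class $v_W=\pm(\tb(L_1),1)$.

Two links are {\bf equivalent} if a coorientation preserving contactomorphism takes one to the other, as ordered and oriented links. Links with overtwisted complement are classified by $\tb$, $\rot$ and the homotopy invariant $d_3(\xi)$, see~\cite{Ch}. So we only consider tight~$M$. We call $M$ {\bf minimally twisting} if neither boundary torus has a collar with twisting at least~$\pi$.

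\begin{thm}
\label{thm:1}
Fix $(p,q)$ and the values of $\tb$ and $\rot$ on both components. In all contact structures on $S^3$ together, there are up to equivalence at most three realisations with tight, minimally twisting complement, and at most one if $t\in\{0,1\}$. For at most one of them is the complement of $L_1$ tight.

For every $(p,q)$ with $q<0$, the number three is attained within a single contact structure.
\end{thm}

Contactomorphisms of $(S^3,\xi_0)$ are contact isotopic to the identity~\cite{El}, so this contains the theorem of \cite{DG1} for these link types.

Theorem~\ref{thm:1} is deduced from a complete list, for which we need some terminology. Put $x(v)=\det(v,f)$. If $v$ is primitive with first coordinate $a(v)>0$, define $v^-$ by $\det(v^-,v)=1$ and $0<a(v^-)\leq a(v)$.

A {\bf layer} is a thickened torus with two dividing curves on each of its convex boundary tori. A tight layer is {\bf short} if its twisting is less than~$\pi$, and {\bf long} otherwise. It is {\bf pure} if all its basic slices have the same sign.

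Let $V$ be a tight solid torus with two dividing curves of class~$f$, and $Y$ a tight layer from $f$ to~$v_W$. Put $W=V\cup Y$ and let $L_2$ be a Legendrian divide on~$\partial V$. This gives a link $\LL(V,Y)$. More generally, we obtain $\LL(V,Y,X)$ by replacing a standard neighbourhood of the divide with $X\cup N_2$, where $X$ is a tight layer.

Each of the pieces $V,Y,X$ starts at a torus of class~$f$. We say that it {\bf points to} $\eps\in\{+,-\}$ if it can be written so as to start with a basic slice on whose far boundary the ruling curves of class $f$ are $\eps$--stabilisations of the divide. A piece may point both ways. Only an invariant layer points neither way.

Let $c=(V,Y)$ with $Y$ short. A {\bf rotation} of $c$ is a decomposition of $W$ obtained by transferring a pure layer adjacent to $\partial V$ from one piece to the other. If this layer points to $\eps$ and ends at the class~$v$, we speak of an $\eps$--rotation of {\bf size}~$|x(v)|$. It is an {\bf $\eps$--obstruction} if the enlarged piece is overtwisted. We call $c'$ a {\bf right neighbour} of $c$ at distance $n$ if a $(+)$--rotation of $c$ and a $(-)$--rotation of~$c'$, both of size~$n$, give the same decomposition. All this can be read off from the signs of the basic slices.

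If $q=\pm1$, the two components of $\LL$ play symmetric roles, and in the next theorem we label them so that $\tb(L_2)\leq\tb(L_1)$.

\begin{thm}
\label{thm:2}
The realisations with tight complement are exactly the following. Apart from the relations in~{\rm (b)}, different data give inequivalent links.
\begin{itemize}
\item[(a)] $W$ is tight and contains no convex torus of class~$f$. The cable is a stabilisation $S_+^iS_-^j$ of a ruling curve on a torus whose dividing class minimises~$x$.
\item[(b)] $\LL=S_+^iS_-^j\LL(c)$, where $c=(V,Y)$ with $Y$ short, and the stabilisations are applied to~$L_2$. These links are subject to the relations
\[ S_+^{i+n}S_-^j\LL(c)=S_+^iS_-^{j+n}\LL(c')\]
for $c'$ a right neighbour of $c$ at distance~$n$. A class is omitted if it has a member $S_+^iS_-^j\LL(c)$ for which $c$ has a $(+)$--obstruction of size at most $i$ or a $(-)$--obstruction of size at most~$j$.
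\item[(c)] $\LL=\LL(V,Y,X)$, where $X$ is long and points to~$\eps$, and neither $V$ nor $Y$ points to~$\eps$.
\item[(d)] $\LL=\LL(V,Y,X)$, where $X$ is short, and $t>0$ or $Y$ is long. For $t=0$ there is no further condition. For $t\neq0$, the piece $X$ points only to $\eps$ and $Y$ only to~$-\eps$; moreover, $Y$ is pure if $V$ points to~$\eps$, and $X$ is pure if $V$ points to~$-\eps$.
\item[(e)] $t>0$ and $M=V_0\cup Q\cup Y_0\cup X_0$. Here $Q$ is a Legendrian circle bundle over a pair of pants, $V_0$ is a tight solid torus with dividing class~$v$, and $Y_0$ is a tight layer from $v'$ to $v_W$ that avoids the classes~$\pm f$. There are three kinds:
\begin{itemize}
\item[(e1)] $t=1$, $v=f^-$, $v'=2f-v$, and $X_0$ is empty.
\item[(e2)] $t\geq2$, $v=f^-$, $v'=f-v$, and $X_0$ is one of the two basic slices from the meridional class of $L_2$ to~$\partial N_2$.
\item[(e3)] $q<0$, $t=x(v)\geq2$, $v'=2f-v$, and $X_0$ is empty. Either $v=(1,2q+1)$ and $\tb(L_1)\leq1-2p$, or $v=(1,2q-1)$ and $\tb(L_1)=2p-1$.
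\end{itemize}
\end{itemize}
\end{thm}

Theorem~\ref{thm:2} is proved in Section~\ref{section:list} and Theorem~\ref{thm:1} in Section~\ref{section:three}. The rotation numbers are computed along the way, and the ambient contact structure is identified in Section~\ref{section:d3}.

\section{Torus knots in tight solid tori}
The same arguments give a classification in any tight solid torus, including the virtually overtwisted ones. Earlier results of this kind concern $J^1(S^1)$~\cite{DG1}, solid tori and $S^1\times S^2$~\cite{CDL}, and universally tight lens spaces~\cite{On,Zh}. Cables with positive twisting are analysed in~\cite{CEM}.

\begin{thm}
\label{thm:3}
Let $W$ be a tight solid torus with two dividing curves on its convex boundary. Two Legendrian $(p,q)$--torus knots in~$W$, $p\geq2$, with the same twisting and rotation number are related by a contactomorphism of $W$ that fixes the boundary.
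\end{thm}

A cable link in a lens space consists of a core $L_1$ of a Heegaard solid torus and such a torus knot in the complementary solid torus~$W$. The rational classical invariants of $L_1$ determine the boundary slope and the relative Euler class of~$W$, and hence its tight contact structure. Those of the cable then determine its invariants in~$W$.

\begin{cor}
\label{cor:lens}
Legendrian cable links in tight lens spaces are classified up to equivalence by their link type and rational classical invariants.\qed
\end{cor}

\section{Proof of Theorem~\ref{thm:2}}
\label{section:list}
A union of basic slices, or simply slices, is described by a path of dividing classes $v_i$ with $\det(v_i,v_{i+1})=1$, and a sign for each step. We order the path from the core of $W$ outwards. For a solid torus it begins with classes $\ldots,(1,b-1),(1,b)$ inside a standard neighbourhood, where the signs are arbitrary. Write $v_{i-1}+v_{i+1}=k_iv_i$, and call the path {\bf reduced} if all $k_i\geq2$. We use the following results.

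\begin{itemize}
\item[(F1)] The tight solid tori and short layers are those given by reduced paths. Such a piece is determined by its boundary and its relative Euler class. The signs on the two sides of $v_i$ may be exchanged if $k_i=2$; a maximal run of slices so related is a {\em block}. The classes of boundary parallel convex tori are those lying between the two ends~\cite{H1}.
\item[(F2)] If $k_i=1$, the two slices at $v_i$ form a single slice when their signs agree, and are overtwisted otherwise. A union of slices with twisting at least $\pi$ is tight if and only if it is pure~\cite{H1}.
\item[(F3)] Let $\Sigma$ be a compact surface with boundary. The tight contact structures on $\Sigma\times S^1$ with vertical dividing curves on the boundary are $S^1$--invariant. They correspond bijectively to the dividing sets on $\Sigma$ without contractible closed curves~\cite{Gi,H2}.
\item[(F4)] An isotopy between convex surfaces, fixed near their Legendrian boundary, can be replaced by a sequence of bypass attachments. Trivial bypasses do not change the pieces cut out by the surface~\cite{H3}.
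\end{itemize}
In a tight solid torus or layer, the imbalance principle joins any boundary parallel convex torus, on either side, to one with two dividing curves by a nonrotative region.

Let $T\subset W$ be a convex torus parallel to~$\partial W$, with two dividing curves of class~$v$. As in \cite{EH,DG1}, let $\rho_T\in H^1(T)$ measure the rotation of the ruling direction relative to a trivialisation of~$\xi$. The {\bf segment} $(B,A)$ of $T$ is defined by
\[ A-B=v,\qquad \rho_T=\det(A+B,\,\cdot\,).\]
Across a slice of sign $\pm$ from $v$ to~$v'$, the class $\rho_T$ changes by $\pm\det(v'-v,\cdot)$. So {\em a positive slice turns the segment about~$B$, and a negative slice turns it about~$A$.} A standard neighbourhood of a core of $W$ has $a(A)=-a(B)=1/2$, and all endpoints lie in the lattice $(\Z+\frac12)^2$. For $\partial W$ we have $A+B=(\rot(L_1),0)$.

We draw the plane with $x$ as horizontal coordinate and $f$ pointing upwards. A segment {\bf crosses} a line if $A$ lies above it and $B$ below it. Let $\ell_0$ be the line $\{a=0\}$.

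\begin{lem}
\label{lem:cross}
Let $V$ be a tight solid torus with dividing class~$v$.
\begin{itemize}
\item[(i)] The segment of $\partial V$ crosses~$\ell_0$, and it determines~$V$.
\item[(ii)] $V$ contains a slice of given sign from $v^-$ to $v$ if and only if the corresponding segment of class $v^-$ crosses~$\ell_0$.
\item[(iii)] A slice attached to $V$ gives a tight solid torus if and only if the new segment crosses~$\ell_0$.
\end{itemize}
\end{lem}

\begin{proof}
The number $a(A)-1/2$ is the sum of the increments $a(v_{i+1}-v_i)\geq0$ over the positive slices. Likewise $-a(B)-1/2$ is the sum over the negative ones. With (F1) this gives~(i).

If $a(v)=1$, the remaining claims are immediate. Otherwise put $w=v-v^-$, and let $u,u+w,\ldots,v$ be the last block. Then $a(u)\leq a(w)$. If this block has no positive slice, then $a(A)\leq a(u)-1/2$, so $A-w$ lies below~$\ell_0$. The other sign is symmetric, and (ii) follows.

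An attached slice ends at $w+jv$ for some $j\in\Z$. For $j\geq1$ the path stays reduced. For $j\leq-1$ it passes the meridian, and $a(w+jv)<0$ prevents crossing. For $j=0$, by~(F2), a positive slice gives a tight result exactly if the last block has no negative slice. By (ii) this means that $B+w$ lies above~$\ell_0$. Again the other sign is symmetric.
\end{proof}

A ruling curve or divide of class $f$ on $T$ has twisting $-|x(A)-x(B)|$ and rotation number $x(A)+x(B)$. Every Legendrian curve of class $f$ on $T$ is a stabilisation of it. For $t\leq0$ and $r=\rot(L_2)$, such a stabilisation with invariants $(t,r)$ exists if and only if the segment lies in the {\bf strip}
\[ \frac{r+t}{2}\leq x\leq\frac{r-t}{2}.\]
A $(+)$--rotation moves one end of a vertical segment to the right. It uses positive slices of $V$ or negative slices of~$Y$.

A slice with one boundary torus of class $f$ is $S^1$--invariant over an annulus. Its dividing set is one arc with both ends on that boundary, and its sign is given by the side of the arc on which the far boundary lies. In particular, the two divides on $\partial V$ are Legendrian isotopic, so $\LL(V,Y,X)$ is well defined.

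\begin{lem}
\label{lem:move}
Suppose that both boundary segments of a slice lie in the strip. Then the stabilised curves with invariants $(t,r)$ on the two boundary tori are Legendrian isotopic in the slice.
\end{lem}

\begin{proof}
If the slice contains a torus of class~$f$, join a divide on it to either boundary curve by a convex annulus. If not, join the two boundary curves. In this second case $|x|$ is minimal on one of the boundary tori, so the annulus has no bypass on that side. In both cases the two curves are stabilisations of a single knot.
\end{proof}

Let $P$ be a pair of pants. Let $\Delta$ be the invariant structure on $P\times S^1$ with one dividing arc between any two boundary circles. It is the complement of a divide in an invariant layer, so $\LL(V,Y,X)$ has complement $\Delta\cup V\cup Y\cup X$. The next two lemmas are versions of familiar facts about Seifert manifolds, cf.~\cite{EH2,H2}. We write $\mu_2$ for the meridian of~$L_2$.

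\begin{lem}
\label{lem:dec}
Let $M$ be tight, and let $-n$ be the largest non-positive twisting of a Legendrian curve isotopic to the regular fibre of~$M$.

If $n=0$, then $\LL$ is of the form $\LL(V,Y,X)$.

If $n>0$, then $M=V_0\cup Q\cup Y_0\cup X_0$, where $V_0$ is a solid torus, $Y_0$ and $X_0$ are layers adjacent to $\partial W$ and~$\partial N_2$, and $Q=P\times S^1$ has Legendrian fibres with twisting~$-n$. The piece $Q$ is determined by its dividing classes, which have the form
\begin{equation}
\label{eqn:Q}
v,\qquad \pm(v+(d-1)f),\qquad \pm(df-n\mu_2),\qquad\mbox{with } x(v)=n.
\end{equation}
Either of $V_0,X_0$ may be replaced by a smaller piece whose dividing class has the same intersection number with~$f$.
\end{lem}

\begin{proof}
Take three parallel copies of a fibre with twisting~$-n$. Pass through them disjoint convex tori around the singular fibre, $\partial W$ and~$\partial N_2$. We may reduce to two dividing curves on each, and by maximality their classes have intersection number $\pm n$ with~$f$.

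Let $n=0$, and apply (F3) to the region between the tori. Unless it is~$\Delta$, some boundary circle of $P$ carries a boundary parallel arc. Push that circle beyond the arc and across a small piece of an adjacent dividing curve. This first removes the closed curves one by one. At most two further steps lead to~$\Delta$.

Let $n>0$, and join ruling curves on $\partial V_0$ and $X_0$ by a convex annulus. By maximality all its dividing arcs run across, so we may take it to be ruled by fibres. Let $Q$ be a neighbourhood of this annulus and the two tori, and let $Y_0$ be the rest. Edge rounding gives~\eqref{eqn:Q}. The case $d=1$ is the complement of a ruling curve in an invariant layer.
\end{proof}

\begin{lem}
\label{lem:back}
Attach slices pointing to $\eps$ to two boundary tori of~$\Delta$. The result is the union of a piece $Q$ with $n=1$ and a slice along the third boundary torus. This slice continues to a pure layer with a further slice attached there if and only if the latter points to~$-\eps$.
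\end{lem}

\begin{proof}
By the symmetry of $\Delta$ we may regard the first slice as the one that stabilises the divide, and the second as part of~$V$. Lemma~\ref{lem:move} moves the stabilised divide to a ruling curve on the far side of the second slice, which thereby becomes part of~$Y$. Slices of $V$ and $Y$ with equal signs point opposite ways.
\end{proof}

On tori parallel to~$\partial N_2$ we assign the number $y=d/n$ to the class $df-n\mu_2$. It decreases towards $\partial N_2$, where $y=-1/t$.

\vspace{2mm}

{\bf Case 1:} $t\leq0$, and either $n>0$ or both $X$ and $Y$ are short.

If $n>0$, then $X_0$ contains a torus with $y=1/n$, so we may take $d=1$. Thus $L_2$ is a stabilised ruling curve between $V_0$ and~$Y_0$. Neither piece contains a class with smaller~$x$. Hence the path of $W$ is reduced and does not reach~$f$, and $\LL$ is as in~(a). If $n=0$, the short layer $X$ is a layer of stabilisations, so $\LL=S_+^iS_-^j\LL(V,Y)$.

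In both situations the path of $W$ ends before the class~$-f$. A {\bf state} is a decomposition of $W$ along a torus with two dividing curves, up to contactomorphisms of the two sides. It is {\bf tight} if both sides are tight. A {\bf move} transfers a slice from one side to the other. Each state $\sigma$ with segment in the strip defines a link $\LL_\sigma$ with invariants~$(t,r)$.

\begin{prop}
\label{prop:graph}
The complement of $\LL_\sigma$ is tight if and only if all states reached from $\sigma$ by moves within the strip are tight. Two such links are equivalent if and only if their states are joined by moves within the strip.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:move}, moves do not change the link. If one side of a state is overtwisted, we can push $L_2$ to the other side, so $M$ is overtwisted.

Now suppose that all states reached from $\sigma$ are tight. Call a convex torus through $L_2$ {\em standard} if it lies in an invariant neighbourhood of a torus representing one of these states. We claim that a bypass disjoint from $L_2$ takes a standard torus $T$ to a standard torus~$T'$.

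If the slope changes, both tori have two dividing curves and the bypass is a move. Both segments lie in the strip, because both tori contain~$L_2$.

Otherwise, choose a torus with two dividing curves beyond~$T'$, joined to it by a nonrotative region. Its segment lies in the strip, since the curves of class $f$ on $T'$ are stabilisations of those on it. Together with a torus behind $T$ in the invariant neighbourhood, it bounds a tight layer with equal boundary slopes. If this layer has twisting zero, it is invariant, and $T'$ is standard.

The only other possibility, as the path of $W$ ends before~$-f$, is a pure layer with twisting $\pi$ from a class $v\neq f$ to~$-v$. This layer splits into two slices at a class $w$ with $|x(w)|\leq|x(v)|$. We obtain two moves within the strip that lead to an overtwisted solid torus. This contradiction proves the claim.

An overtwisted disc in $M$ would be disjoint from some torus through $L_2$ isotopic to the given one. By (F4) and the claim, there is no such disc. The annulus $T\cap M$ is unique up to isotopy. After twisting $T$ about $L_2$ inside its invariant neighbourhood, we may therefore isotope it to any other convex cabling torus through~$L_2$, keeping a neighbourhood of $L_2$ fixed. So all these tori are standard, which gives the second assertion.
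\end{proof}

It remains to describe the classes of states. The pairs $c=(V,Y)$ are the tight states with vertical segment.

\begin{lem}
\label{lem:tightW}
If $W$ is tight, any two states in the strip are joined by moves within the strip. Two vertical states are joined by a chain of neighbours lying between them.
\end{lem}

\begin{proof}
Consider a state of class~$v$. If $W$ contains a class with smaller~$|x|$, it contains one adjacent to $v$ in the Farey graph, with $x$ between $0$ and~$x(v)$. The corresponding move stays within the horizontal range of the segment. So we may assume that $|x(v)|$ is minimal.

If the minimum is at least~$2$, then $v$ is unique and is a vertex at the end of a block of the reduced path of~$W$. Hence the state is unique. If the minimum is~$1$, the minimal classes lie in one block with increment~$f$, and moves in this block do not change the horizontal range.

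If the minimum is~$0$, a vertical state is specified by the number of positive slices before $f$ in its block, and by the sign of the slice containing $f$ in its interior, if there is one. Moving positive slices past $f$ one at a time lists these states in the order of their $x$--coordinates. Consecutive ones lie at the two ends of a common rotation, so they are neighbours.
\end{proof}

\begin{lem}
\label{lem:otW}
Let $W$ be overtwisted. Let $\mathcal C$ be a set of vertical tight states in the strip that is closed under passing to neighbours in the strip. Suppose that no member of $\mathcal C$ has an obstruction in the strip. Then the rotations of members of $\mathcal C$ that lie in the strip are closed under moves within the strip.
\end{lem}

\begin{proof}
Let $\sigma$ be such a rotation, of class $v\neq f$, say about~$B$. Call the side of $\sigma$ that contains the class $f$ the near side. It starts with a positive slice. A move by a positive slice gives another rotation about~$B$, so we need only consider negative slices.

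Since $W$ is overtwisted, there is a {\em splitting} $v=v'+v''$ into classes adjacent to $v$ that occur on the two sides of~$\sigma$. Suppose that the two slices of a splitting can be given opposite signs. Then the two moves produce the same new endpoint, and by (F2) both produce an overtwisted side. One of them is a rotation about~$B$. So this endpoint lies outside the strip.

Suppose that a negative slice on the far side, ending at~$w$, gives a move within the strip. If $v-w$ does not occur on the near side, then $w-v$ occurs on the far side, with $x(w-v)$ between $0$ and~$x(w)$. Replacing $w$ by $w-v$ as often as necessary, we reach a splitting whose new endpoint lies in the strip. This is impossible.

Finally, suppose that the near side starts with a negative slice as well. Then the slices of every splitting can be given opposite signs. So there is no splitting with $x(v')$ and $x(v'')$ weakly between $0$ and~$x(v)$. In other words, the near slice of every splitting extends beyond~$f$. Hence the near side contains a negative pure layer from $v$ to~$f$, and transferring it leaves a reduced path on the far side. We obtain a neighbour in the strip, and the move in question gives a rotation of that neighbour.
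\end{proof}

A rotation in the strip is a sequence of moves within the strip. So Proposition~\ref{prop:graph} and the last two lemmas give (a) and~(b). The proposition also shows that these links do not arise from a vertical state with long~$Y$.

\vspace{2mm}

{\bf Case 2:} $t=0$. Here $X$ consists of $h\geq0$ half twists.

We begin with a relation that holds for every~$t$. Suppose that $X$ is long and that $V$ points the same way as~$X$. Form the union of~$\Delta$, that slice of~$V$, and the first half twist of~$X$. Its dividing set consists of a boundary parallel arc at each of the two boundary tori of class~$f$. This picture is symmetric in those two tori, so
\begin{equation}
\label{eqn:shift}
\LL(V,Y,X)=\LL(V,Y^{+\pi},X^{-\pi}),
\end{equation}
where a half twist has been put in front of $Y$ and removed from the front of~$X$. If instead $Y$ pointed the same way as the long layer~$X$, then Lemma~\ref{lem:back} would extend $V$ beyond its meridian, because the first slice of $X$ can be made to end at any integer~$y$. So if $M$ is tight, we may assume that $X$ is short or that we are in the situation of~(c).

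\begin{prop}
\label{prop:vertical}
Let $t=0$. If $h\geq1$, assume that neither $V$ nor $Y$ points the same way as~$X$. Then $\LL(V,Y,X)$ has tight complement, and it determines $V$, $Y$ and~$X$.
\end{prop}

\begin{proof}
The region between $V$ and $Y$ is $S^1$--invariant over an annulus. Its dividing set consists of two arcs running across and $h$ concentric circles. The knot $L_2$ lies over the innermost circle, or over an arc if $h=0$. Let $T_0$ be the torus over a core curve through $L_2$ that meets the dividing set in $2h+2$ points. Its two sides are $V$ and $Y$ with $h$ nested arcs added in a collar. They embed in $V$ and~$Y$, so they are tight.

For any convex torus through~$L_2$, think of the Legendrian divides as points on a circle. A side $E$ has a {\em cap} at an interval between adjacent points if $E$ is the union of some $E_1$ and an invariant collar in which these two points are joined by an arc, while all other arcs run across. A nontrivial bypass disjoint from $L_2$ is a {\em reduction} or the inverse of one, where a reduction transfers a cap not adjacent to $L_2$ to the other side. Following~\cite{H4}, we test for caps by attaching such a collar to $E$ from outside as a {\em template}. A template at a cap gives an overtwisted manifold. A template at an interval next to the cap gives~$E_1$.

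{\em Step 1: $T_0$ admits no reduction.} We may assume $h\geq1$. The innermost arc on each side is adjacent to~$L_2$. A template at any other interval embeds in a collar of $V$ or~$Y$, with one exception: the interval $I$ between the two arcs running across, away from the circles. If $Y$ is long or invariant, it embeds in an $S^1$--invariant layer, and (F3) excludes a cap at $I$ too. Otherwise, fill $Y$ to a tight solid torus without changing its first block. It therefore suffices to treat~$V$.

Suppose that this side has a cap at~$I$. Then one convex meridional disc has a boundary parallel arc at~$I$, and another has one at the innermost interval. Join the two discs by bypasses. On each intermediate disc, every boundary parallel arc is of one of these two types. The discs have $(h+1)p\geq4$ dividing arcs, and a bypass involves only three, so some boundary parallel arc survives each step. Hence one of the discs has arcs of both types, which give disjoint bypasses.

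Remove the innermost cap. If $h\geq2$, the cap at $I$ remains, and we continue by induction. If $h=1$, the bypass at $I$ becomes a slice of~$V$ whose far boundary lies in the region containing the circle. This slice points the same way as~$X$, contrary to our assumption.

{\em Step 2: if a torus $T$ reduces to~$T_0$, up to contactomorphism, then so does every reduction of~$T$.} Observe that both sides of $T$ embed in those of~$T_0$, so they are tight. We use induction on the number of divides. It suffices to compare the given reduction with the first one leading to~$T_0$, and to show that the results agree or have a common reduction.

Suppose that the two caps lie on opposite sides. They are not at the same interval, by tightness. If they are adjacent, the two results bound an invariant region. If they are disjoint, the reductions commute.

Suppose that they lie on the same side. If they are at the same interval, a template next to it identifies the two results. They are not adjacent, since a template at one of them would give a manifold that is both tight and overtwisted. If they are disjoint, there are at least six divides, as neither cap involves~$L_2$. So one cap can be cancelled by a template disjoint from the other. The other cap therefore persists after the first reduction, and the reductions commute.

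{\em Step 3.} By (F4), every convex torus isotopic to $T_0$ relative to a neighbourhood of $L_2$ reduces to~$T_0$. So its sides embed in $V$ and~$Y$. As before, it follows that $M$ is tight. Moreover, every solid torus around the singular fibre of $M$ embeds in~$V$, and every collar of $\partial W$ in $M$ embeds in~$Y$. This characterises $V$ and~$Y$.

Let $h\geq1$. Twisting $T_0$ once about $L_2$ is isotopic to twisting it along a circle that encloses all $h$ circles, and the latter twist is a contactomorphism. So every convex cabling torus with $L_2$ as a divide of the given sign reduces to~$T_0$. This determines $h$ and the sign of the nested arcs, and hence~$X$.
\end{proof}

{\bf Case 3:} $t\neq0$ and $n=0$, where $t>0$ or one of $X,Y$ is long.

By Case~2 we may assume that $X$ is short unless we are in~(c). Let $X$ be short. We claim that the first slices of $V,Y,X$ can be chosen so that their far classes satisfy \eqref{eqn:Q} with $n=1$. If $Y$ is long, this is clear, since its first slice can end at any class adjacent to~$f$.

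If $t>0$, take the classes $f^-$, $w=f-f^-$ and~$\mu_2$. We must check that $w$ occurs in~$Y$. If it did not, then $v_W=\alpha f+\beta w$ with $\alpha\geq1$ and $\beta\geq0$. Comparing second coordinates gives $|q|=1$, and either $v_W=f$, or $q=-1$ and $w=(1,0)$. Thus $\tb(L_1)\leq pq<\tb(L_2)$, which we have excluded.

Now suppose that two of the pieces point to~$\eps$. Lemma~\ref{lem:back} extends the third piece backwards to a slope through which it already passes. So the third piece acquires twisting at least~$\pi$. It cannot be~$V$, and it must be pure and point to~$-\eps$. These are the conditions in~(d). Since two of the three pieces always point the same way, no link in (c) or (d) has minimally twisting complement.

Conversely, take data as in (c) or~(d), and suppose first that $X$ is pure. Extend $M$ along $\partial N_2$ by a pure layer, of the same sign, up to the next occurrence of the slope of~$f$. If $V$ does not point the same way as~$X$, Proposition~\ref{prop:vertical} applies to the result, with $h\geq2$ in (c) and $h=1$ in~(d). Otherwise it applies with $h=0$ after using~\eqref{eqn:shift}. So $M$ is tight. The extension of the opposite sign is overtwisted by~(F2). Hence $M$ determines its tight extension, and thus the data. A tight extension of a link in (b) has $h\leq1$, so (b) and (c) are disjoint.

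If $X$ is not pure, both extensions along $\partial N_2$ are overtwisted, which distinguishes these links from the previous ones. In this situation $Y$ is pure, and neither $V$ nor $X$ points the same way as~$Y$. We extend along $\partial W$ instead, and apply Proposition~\ref{prop:vertical} with the roles of $X$ and $Y$ exchanged.

\vspace{2mm}

{\bf Case 4:} $t>0$ and $n>0$.

We have $n\leq t$, and in $X_0$ the number $y$ decreases from $d/n$ to~$-1/t$. If $t=1$, we may take $d=-1$. If $t\geq2$ and $d\geq0$, then $y=0$ occurs, so $n=1$ and we may take $d=0$. In either situation we may take $v=f^-$. This gives (e1) and~(e2).

There remains the possibility $n=t\geq2$ and $d=-1$. Then $v'=2f-v$, and no class in $V_0$ or $Y_0$ has $|x|<t$. In particular $a(v)<p$, so $a(v')>p$. The class $w=v'-(v')^-$ has $|x(w)|<t$, so $v_W=\alpha v'+\beta w$ with $\alpha\geq1$ and $\beta\geq0$. Hence the second coordinate of $v'$ is~$\pm1$, and that of $v$ is~$2q\mp1$.

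If $a(v)\geq2$, then $f$ is a positive combination of $v$ and $v-v^-$. This forces $q=-1$ and $\tb(L_1)<pq$, which is excluded. So $v=(1,2q\mp1)$, and $x(v)>0$ gives $q<0$. The equation for $v_W$ now yields the conditions on $\tb(L_1)$ in~(e3).

Next we show that the complements in (e) are tight and have the stated value of~$n$. In~(e1), reglue by Dehn twists along $f$ so that $d=1$. Then $M$ becomes the complement of a ruling curve in a solid torus $V_0\cup Y_0$ whose path is reduced and does not reach~$f$. So $M$ is tight and $n=1$.

In~(e2), continue $X_0$ by a pure layer of the same sign down to $y=-1$. By Lemma~\ref{lem:move} and the symmetry of~$Q$, the resulting slice can be transferred to~$Y_0$. So $M$ embeds in a complement of kind~(e1). The continuation of the opposite sign is overtwisted, so the sign of $X_0$ is an invariant.

In~(e3), cut $M$ along the vertical annulus in $Q$ that has both ends on $\partial N_2$ and separates $V_0$ from~$Y_0$. It has $2t\geq4$ dividing arcs, all running across. A nontrivial bypass would produce a class with $|x|<t$ in $V_0$ or~$Y_0$, and there is none. By~(F4), every isotopic convex annulus has the same dividing set and cuts out the same pieces. So $M$ is tight and $n=t$.

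Finally, the direction of the fibres defines a class $\rho\in H^1(Q)$ that restricts to $\rho_T$ on each boundary torus. The values $\rho(f)$ and $\rho(\mu_2)$ are determined by $\rot(L_2)$ and the sign of~$X_0$. The first value fixes the segment of $\partial V_0$ up to translation by multiples of~$f$. Since $a(v)<p$, only one translate crosses~$\ell_0$. The second value then fixes the inner segment of~$Y_0$, and $\rot(L_1)$ fixes the outer one. Conversely, $V_0$ and $Y_0$ determine the rotation numbers. Thus, within each kind and for each sign of~$X_0$, the links in (e) are classified by their rotation numbers.

This completes the proof of Theorem~\ref{thm:2}.\qed

\section{Proofs of Theorems \ref{thm:1} and~\ref{thm:3}}
\label{section:three}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
For $t\leq0$, apply Lemmas \ref{lem:move} and~\ref{lem:tightW}. For $t>0$, the tightness of $W$ excludes a torus of class $\mu_2$ around~$L_2$. So in Lemma~\ref{lem:dec} we have $n=t$ and $d=-1$. For $t=1$ take $v=f^-$. For $t\geq2$ there is at most one class $v$ with $x(v)=t$ that is not preceded by a class with smaller~$x$. The last argument in Case~4 shows that $V_0$ and $Y_0$ are determined by $W$ and the rotation number. None of these steps uses the special form of~$v_W$.
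\end{proof}

The main point in Theorem~\ref{thm:1} is the case where $t\leq0$ and $W$ is overtwisted. If $M$ is tight and minimally twisting, then $\LL$ belongs to~(b), and all its states in the strip are tight with short outer side.

Glue to $\partial W$ a standard neighbourhood with meridian $v'+Kv_W$, where $\det(v_W,v')=1$ and $K$ is large. Write $U$ for its union with the outer side of a state. The new slices form a block of their own, on which $|x|$ is large. Hence, for classes with $|x|\leq|t|+2p$, the outer side is tight and short if and only if $U$ is tight, and the available moves are unchanged.

Lemma~\ref{lem:cross} applies to~$U$, with $\ell_0$ replaced by the line $\ell_1$ in the direction of the new meridian through the midpoint of the segment of~$\partial W$. Both lines and the strip depend only on the classical invariants. A state with tight $U$ and tight inner side crosses both lines and is determined by its segment.

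Rotate a vertical state along the reduced path of $V$ or~$U$. By Lemma~\ref{lem:cross}~(iii), both sides stay tight as long as the segment crosses both lines. If the rotation reaches a segment that does not, we say that it {\bf fails}. Failure cannot occur within the strip.

Below we compare lines and vectors by their slopes in our picture. A {\bf common interval} is a pair of vectors $(\omega,u)$ with $x>0$ and $\det(\omega,u)=1$ such that
\[ \omega\leq\ell_0<u\quad\mbox{and}\quad\omega<\ell_1\leq u.\]
These intervals form a nested sequence $(\omega_\nu,u_\nu)$, $\nu\geq1$. We have $u_1=\omega_1+f$, and each interval arises from the previous one by replacing one end by $z_\nu=\omega_\nu+u_\nu$.

\begin{lem}
\label{lem:fail}
Every vertical state of $\LL$ has a failing rotation of size at most~$p$.
\end{lem}

\begin{proof}
The path of $V\cup U$ is not reduced at~$f$. So either a rotation of size one fails, or the two slices at $f$ combine to a single slice from $u_1$ to $-\omega_1$ with tight states at both ends.

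Suppose that we have such a slice from $u_\nu$ to~$-\omega_\nu$. Tightness gives $\omega_\nu<\ell_0<u_\nu$, so $x(z_\nu)\leq p$. If $\ell_1\leq z_\nu\leq\ell_0$, the path through this slice is reduced, whereas $W$ is overtwisted. So $z_\nu>\ell_0$ or $z_\nu<\ell_1$, and by symmetry we assume the former.

Then the reduced path of $V$ continues from $u_\nu$ to~$z_\nu$. The new slice has the same sign as the old one by~(F2), because the state at $-\omega_\nu$ is tight. Either the rotation to $z_\nu$ fails, or we have a slice as before with index $\nu+1$. Since $x(z_\nu)$ increases, the process stops.
\end{proof}

\begin{lem}
\label{lem:unique}
For given classical invariants and given~$\eps$, at most one of these links has a vertical state with a failing $\eps$--rotation of size at most~$p$.
\end{lem}

\begin{proof}
Take $\eps=+$. Let $c$ be such a state, $\sigma$ the last tight state of the rotation, and $Z$ the next position of the moving endpoint. Then $Z$ lies to the right of the strip, above $\ell_0$ and below~$\ell_1$.

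If $\sigma=c$, then $x(Z)=x(c)+1$, and we give $c$ the index~$0$. Otherwise, suppose that the rotation is about~$B$; the other case is symmetric. Write $A=B+u$ for the other end of~$\sigma$, and $Z=A+\omega$. Then $(\omega,u)$ is a common interval $(\omega_\nu,u_\nu)$, and we give $c$ the index~$\nu$.

Every lattice point with $x(B)\leq x<x(Z)$ has one of the forms
\[ A+\beta u-\alpha\omega,\qquad B-\beta u+\alpha\omega,\qquad\alpha,\beta\geq0.\]
So it lies above both lines or below both lines. Therefore $Z$ is the first lattice point between the two lines to the right of the strip, and it is the only one in its column. In particular, it depends only on the classical invariants.

The state $\sigma$ is now determined by its index, and we call it~$\sigma_\nu$. For $\nu\geq1$, its left end is $P_\nu=Z-z_\nu$. Its right end is $Z-\omega_\nu$ if $P_\nu$ lies below the lines, and $Z-u_\nu$ if $P_\nu$ lies above them.

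Let $c$ and $c'$ belong to two links, with indices $\nu\geq\nu'$. If the indices agree, then $c=c'$. Otherwise we show that $\sigma_{\kappa+1}$ is obtained from $\sigma_\kappa$ by a move, for $\nu'\leq\kappa<\nu$.

Let $\kappa\geq1$, and suppose by symmetry that $z_\kappa$ replaces~$u_\kappa$. Then $z_\kappa\geq\ell_1$, so $P_\kappa$ lies below~$\ell_1$, and $\sigma_\kappa=(P_\kappa,Z-\omega_\kappa)$ has class~$u_\kappa$. The next classes on the reduced paths of its two sides are $z_\kappa$ and~$-\omega_\kappa$. The point $P_{\kappa+1}=P_\kappa-\omega_\kappa$ does not lie between the lines. If it lies below them, Lemma~\ref{lem:cross} provides a move to the tight state $(P_{\kappa+1},Z-\omega_\kappa)$. If it lies above them, the same lemma for $U$ provides a move to $(P_\kappa,P_{\kappa+1})$. In both cases the result is~$\sigma_{\kappa+1}$. For $\kappa=0$ the same reasoning applies to $\sigma_0=(Z-u_1,Z-\omega_1)$ and~$P_1$.

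If $\nu'\geq1$, then $\sigma_{\nu'}$ can be turned back about its left end towards~$c'$. By Lemma~\ref{lem:cross}~(ii), the first move is then the one about the left end. So $\sigma_{\nu'+1}$ is a rotation of~$c'$ in every case. The segments $\sigma_{\nu'+1},\ldots,\sigma_\nu$ lie between $c$ and~$c'$, and hence in the strip. By Proposition~\ref{prop:graph}, the two links are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
A tight $W$ is determined by the invariants of~$L_1$, so by Theorem~\ref{thm:3} it accounts for at most one link. For $t\leq0$, the last two lemmas allow at most two others. For $t=0$ the strip contains only one vertical segment that crosses~$\ell_0$, so there is at most one link altogether.

For $t>0$, only the links in (e) have minimally twisting complement. By Case~4 there is at most one with given invariants if $t=1$. If $t\geq2$, there are at most two of kind (e2) and one of kind~(e3).

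For the last assertion, let $\LL$ be the link of kind (e3) with $\tb(L_1)=2p-1$. Stabilising $L_2$ exactly $t$ times with sign $\eps$ attaches to $Q$ a pure layer that ends at the class~$f$. The union is a $t$--fold fibrewise cover of the manifold in Lemma~\ref{lem:back}. So it equals $\Delta$ with two pure layers that point the same way. Thus $S_\eps^t\LL=\LL(V,Y)$, where $V$ and $Y$ point the same way and $Y$ is short.

Now apply Lemma~\ref{lem:back} to the slices of $V$ and $Y$ that end at $f^-$ and $f-f^-$. This shows that $\LL(V,Y)=S_\eps^t\LL_\eps$ for a link $\LL_\eps$ of kind~(e2), the sign of whose layer $X_0$ changes with~$\eps$. The links $\LL,\LL_+,\LL_-$ are pairwise inequivalent. They have the same classical invariants and the same ambient contact structure.
\end{proof}

\section{The ambient contact structure}
\label{section:d3}
For the links in (a) and~(b), the solid torus $W$ is given by a path with signs. The same is true in~(e). There the stabilisation argument just used shows that the region between $V_0$ and $Y_0$ consists of pure layers of opposite signs, from $v$ to $f$ and from $f$ to~$v'$.

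The links in (c) and (d) arise from these by repeatedly adding half twists along a boundary torus of~$M$. Each such step is a half Lutz twist along a transverse push-off of a component. It subtracts the self-linking number of that push-off from~$d_3$, see~\cite{DGS}. So the next proposition identifies $\xi$ in all cases. We normalise by $d_3(\xi_0)=-1/2$. The contact structure is $\xi_0$ exactly when $W$ is tight and $\tb(L_1)<0$.

\begin{prop}
\label{prop:d3}
Let $W$ be given by a path with signs that starts at a standard neighbourhood of the core. Let $P_i=(a_i,b_i)$, $0\leq i\leq m$, be the successive points about which the segment turns. Then
\[ d_3(\xi)=a_0b_0+a_mb_m-\sum_{i=1}^m\det(P_{i-1},P_i).\]
\end{prop}

\begin{proof}
Call the right-hand side~$F$. It does not change when we prolong the path into the standard neighbourhood at either end, where $a_i=\pm1/2$ or $b_i=\pm1/2$, respectively. For a pure path we have $F=-1/2$ or $F=1/2$, according as the number of half Lutz twists applied to $\xi_0$ is even or odd. This agrees with~$d_3$. After prolongation, any path has the same first and last slice as a pure path with the same total twisting.

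We compare the two plane fields by the Pontryagin construction, using the outward normal of the tori as regular value. In a pure layer we may take the characteristic foliations of the tori to be nonsingular. Each change of sign contributes one Legendrian divide, of class $(\alpha_i,\beta_i)=P_i-P_{i-1}$ up to a universal sign. Since the model is invariant along this divide, its framing is that of the torus. These curves have self-linking number
\[ \sum_i\alpha_i\beta_i+2\sum_{i<j}\alpha_i\beta_j
=(a_m-a_0)(b_m-b_0)-\det(P_0,P_m)+\sum_i\det(P_{i-1},P_i).\]
Their linking with curves in the two standard neighbourhoods depends only on $P_m-P_0$. So the difference of the $d_3$--invariants equals the difference of the values of~$F$, up to a universal sign.

To fix this sign, perform a half Lutz twist in $\xi_0$ along a transverse unknot of self-linking number~$-3$, which gives $d_3=5/2$. Here $P_0=(-\frac12,\frac32)$ and $P_1=(\frac32,\frac12)$, so $F=5/2$. The corresponding pure path has $d_3=F=1/2$.
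\end{proof}

\begin{ex}
For the three links at the end of Section~\ref{section:three} we have $P_0=-v/2$ and $P_1=v'/2$, with $v=(1,2q-1)$ and $v'=(2p-1,1)$. All their rotation numbers vanish, and
\[ \tb(L_1)=2p-1,\qquad \tb(L_2)=p+q-pq,\qquad d_3=p+q-pq-\frac12.\]
So the classical invariants fail to classify the exceptional realisations of every negative cable link.
\end{ex}

\section{Transverse links}
Two transverse links are equivalent if and only if their Legendrian approximations become equivalent after negative stabilisations~\cite{EH}. By Corollary~\ref{cor:lens}, transverse cable links in tight lens spaces are therefore classified by their link type and rational self-linking numbers.

Call a transverse cable link in an overtwisted $S^3$ {\bf strongly exceptional} if all its Legendrian approximations have tight, minimally twisting complement. For these links the ambiguity in Theorem~\ref{thm:1} disappears.

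\begin{cor}
A strongly exceptional transverse $(p,q)$--cable link, $p\geq2$, is determined up to equivalence, together with its ambient contact structure, by the self-linking numbers of its two components.
\end{cor}

\begin{proof}
Two such links with equal self-linking numbers have Legendrian approximations with equal classical invariants, and with $t\leq0$ and $\tb(L_2)\leq\tb(L_1)<0$. Since $\xi$ is overtwisted, so is~$W$. Further negative stabilisations of $L_2$ extend the strip arbitrarily far to the left, so no $(-)$--rotation of size at most $p$ fails. Now apply Lemmas \ref{lem:fail} and~\ref{lem:unique}.
\end{proof}

\end{document}
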